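\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Chromatic polynomials by splitting along an edge]
{Chromatic polynomials from Kac--Moody algebras\\ by splitting along an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkatesh and Viswanath expressed the chromatic polynomial of a graph $G$ in terms of root multiplicities of the Kac--Moody algebra with Dynkin diagram $G$. We give a short proof directly from the defining relations. It uses no denominator identity, Weyl group, Poincar\'e--Birkhoff--Witt theorem or Lyndon basis. The key fact is that, for an edge $uv$, no Serre relation is linear in both $e_u$ and $e_v$. This splits the relevant root spaces into tensor products, and the splitting cancels the contribution of every improper colouring. It also gives their formula in terms of paths in the bond lattice, without assuming Peterson's recurrence.
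\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $G$ be a simple graph on a set $V$ of $l$ vertices. Put $a_{ss}=2$, $a_{st}=-1$ if $st$ is an edge, and $a_{st}=0$ otherwise. Let $\g=\n^-\oplus\h\oplus\n$ be the complex Kac--Moody algebra of this matrix, defined by the usual generators and relations \cite[\S\S1.1--1.2]{Kumar}. Its positive part $\n$ is the Lie algebra with generators $e_s$ $(s\in V)$ and defining relations
\begin{equation}\label{serre}
(\ad e_s)^{1-a_{st}}\,e_t=0\qquad(s\neq t).
\end{equation}
It is graded by the degrees in the generators, and the graded pieces are the positive root spaces. This presentation is all that we use about $\g$.

For $\emptyset\ne S\subseteq V$, let $\n_S$ be the piece of degree $1$ in each $e_s$ with $s\in S$ and of degree $0$ in the other generators. It is the root space of $\beta(S)=\sum_{s\in S}\alpha_s$, where the $\alpha_s$ are the simple roots. For a set partition $\pi$ of $V$ with $|\pi|$ blocks, put
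\[
m(S)=\dim\n_S=\mult\beta(S),\qquad m(\pi)=\prod_{S\in\pi}m(S).
\]
Write $\pi\le\Sigma$ if $\pi$ refines $\Sigma$, and $\hat0$ for the partition into singletons. Call $S$ \emph{connected} if it induces a connected subgraph. The \emph{bond lattice} $L_G$ consists of the partitions of $V$ into connected blocks. Let $G(\Sigma)$ be the graph obtained from $G$ by deleting all edges between different blocks of $\Sigma$, and let $\chi$ denote the chromatic polynomial.

\begin{theorem}[Venkatesh--Viswanath {\cite[Theorem 1.1]{VV}}]\label{main}
For every set partition $\Sigma$ of $V$,
\begin{equation}\label{formula}
\chi(G(\Sigma);q)=\sum_{\pi\in L_G,\ \pi\le\Sigma}(-1)^{l-|\pi|}\,m(\pi)\,q^{|\pi|}.
\end{equation}
In particular, $\chi(G;q)=\sum_{\pi\in L_G}(-1)^{l-|\pi|}\,m(\pi)\,q^{|\pi|}$.
\end{theorem}

Part (a) of the theorem in \cite{VV} is the case $\Sigma=\{V\}$, and part (b) is the case $\Sigma\in L_G$. The graph need not be connected.

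\subsection*{Known proofs}
I know of three routes to Theorem~\ref{main}.
\begin{enumerate}
\item The original proof \cite{VV} extracts a coefficient from the $q$th power of the Weyl--Kac denominator identity, using a lemma on the weights $\rho-w\rho$ for $w$ in the Weyl group. Arunkumar, Kus and Venkatesh \cite{AKV} extended this to Borcherds algebras and multicolourings. The recent paper \cite{CSV} also starts from the denominator identity.
\item In the degrees $\beta(S)$, the algebra $\n$ agrees with the free partially commutative Lie algebra of $G$. Arunkumar \cite{Aheaps} proved the formula for that algebra, and a multicolouring version, using Viennot's theory of heaps and Lalonde's Lyndon basis theorem \cite{Lalonde}.
\item The partially commutative algebra has its own denominator identity, which can replace the Weyl--Kac identity in the first route. It follows from the Poincar\'e--Birkhoff--Witt theorem and the Cartier--Foata inversion formula \cite{CF}; see \cite{DK}, and \cite{CKV} for superalgebras and the application to chromatic polynomials.
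\end{enumerate}
Each route passes through a theorem that determines all graded dimensions of a Lie algebra, and then extracts the few that are needed.

\subsection*{What is new}
The contribution of this note is a proof that needs no such theorem. It has two steps. First, for any edge $uv$ inside $S$, the bracket is an isomorphism
\[
\bigoplus_{\substack{A\sqcup B=S\\ u\in A,\ v\in B}}\n_A\otimes\n_B\ \longrightarrow\ \n_S
\]
(Section~\ref{sec:split}). This uses only the Jacobi identity and the degrees of the relations \eqref{serre}. Second, the resulting identity of dimensions cancels each improper colouring (Section~\ref{sec:proof}). These two sections are the whole proof of Theorem~\ref{main}. Section~\ref{sec:paths} deduces the other main theorem of \cite{VV} from the same identity; the original proof needed Peterson's recurrence as a further input.

I have not found this isomorphism or this proof in the literature, but the ingredients have precedents. For the M\"obius function of $L_G$, the identity corresponding to \eqref{split} below is a case of Weisner's theorem (see \cite{Rota}). For acyclic orientations and spanning trees it is implicit in the bijections of Arunkumar \cite{Apet}. Here it is proved for the root spaces themselves, before anything is known about their dimensions. The proof is an instance of the familiar principle that central extensions are controlled by defining relations. The count in Section~\ref{sec:proof} follows the classical inclusion--exclusion arguments of Whitney and Rota \cite{Whitney,Rota}.

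Kac's book \cite{Kac} defines the Kac--Moody algebra as a quotient by a radical. By the Gabber--Kac theorem \cite{GK} this gives the same algebra. So that the proof does not depend on that theorem under either convention, the appendix shows directly that both definitions give the same numbers $m(S)$.

\section{Splitting along an edge}\label{sec:split}

\begin{lemma}\label{lem}
If $uv$ is an edge of $G$ and $u,v\in S$, then
\begin{equation}\label{split}
m(S)=\sum_{\substack{A\sqcup B=S\\ u\in A,\ v\in B}}m(A)\,m(B).
\end{equation}
\end{lemma}

\begin{proof}
Bigrade $\n$ by the degrees in $e_u$ and $e_v$. Let $K,X,Y,Z$ be the pieces of bidegree $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$. We show that the bracket $X\otimes Y\to Z$ is bijective. Taking components of degree $\beta(S)$ then gives \eqref{split}.

The remaining pieces span an ideal of $\n$, with quotient $\bar\n=K\oplus X\oplus Y\oplus Z$. We build a second Lie algebra by replacing $Z$ with $X\otimes Y$:
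\[
M=K\ltimes\bigl(X\oplus Y\oplus(X\otimes Y)\bigr).
\]
Inside the parentheses, $[x,y]=-[y,x]=x\otimes y$ for $x\in X$, $y\in Y$, and all other brackets of summands are zero. This is a Lie algebra because all double brackets vanish. The adjoint action of $K$ on $X$ and $Y$, with the tensor product action on $X\otimes Y$, is an action by derivations. By the Jacobi identity in $\n$, the map
\[
\psi:M\to\bar\n,\qquad \psi=\mathrm{id}\ \text{ on }K\oplus X\oplus Y,\qquad \psi(x\otimes y)=[x,y],
\]
is a homomorphism of bigraded Lie algebras. Its kernel lies in bidegree $(1,1)$.

Each $e_s$ lies in $K$, $X$ or $Y$, so we can evaluate the left sides of \eqref{serre} in $M$. The values lie in $\ker\psi$. But \emph{no relation has bidegree $(1,1)$}: since $uv$ is an edge, the two relations involving both $e_u$ and $e_v$ have bidegrees $(2,1)$ and $(1,2)$. So the relations hold in $M$, and $e_s\mapsto e_s$ defines a bigraded homomorphism $\varphi:\n\to M$.

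The composite $\psi\varphi$ is the projection $\n\to\bar\n$, since the two agree on generators. Hence $\psi\varphi$ is the identity on $Z$, and $\varphi$ is the identity on $X$ and on $Y$. The latter gives $\varphi([x,y])=x\otimes y$. So $\varphi|_Z$ is a two-sided inverse of the bracket $X\otimes Y\to Z$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Clearly $m(S)=1$ if $|S|=1$. Also,
\begin{equation}\label{disc}
m(S)=0\quad\text{if $S$ is not connected.}
\end{equation}
Indeed, if such an $S$ contains no edge, then the $e_s$ with $s\in S$ commute. If it contains an edge $uv$, then in each term of \eqref{split} one of $A,B$ is disconnected, and we use induction on $|S|$. So we may extend the sum in \eqref{formula} to all set partitions $\pi\le\Sigma$.

It suffices to treat positive integers $q$. Then $q^{|\pi|}$ counts the maps $c:V\to\{1,\dots,q\}$ that are constant on the blocks of $\pi$. The right side of \eqref{formula} therefore equals
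\[
\sum_{c}\ \sum_{\pi\in P(c)}(-1)^{l-|\pi|}\,m(\pi),
\]
where $P(c)$ is the set of partitions $\pi\le\Sigma$ on whose blocks $c$ is constant.

Suppose that $c$ is a proper colouring of $G(\Sigma)$. Then no block of any $\pi\in P(c)$ contains an edge. By \eqref{disc} only $\hat0$ contributes, and the inner sum is $1$.

Otherwise, fix an edge $uv$ of $G(\Sigma)$ with $c(u)=c(v)$. The set $P(c)$ is closed under splitting a block, and under merging the block of $u$ with the block of $v$. So it is a disjoint union of groups of the following form: one partition in which $u$ and $v$ share a block $S$, together with all partitions obtained from it by splitting $S$ into $A\ni u$ and $B\ni v$. Splitting changes the sign, so each group contributes $0$ by \eqref{split}. The inner sum is $0$.

Thus the right side of \eqref{formula} counts the proper colourings of $G(\Sigma)$. \qed

\begin{remark}
The proof works unchanged over any field. It also works if the exponent $2$ in any relation \eqref{serre} is increased, or if that relation is omitted. So it covers the Serre presentation for every generalized Cartan matrix, symmetrizable or not, and the free partially commutative Lie algebra.
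\end{remark}

\section{The path formula and other consequences}\label{sec:paths}

Let $E(S)$ be the number of edges inside $S$, and $E(A,B)$ the number of edges between disjoint sets $A$ and $B$. Let $d(\pi)$ be the number of non-singleton blocks of $\pi$. For $\pi\in L_G$, write $\pi\to\pi'$ if $\pi'$ arises by splitting one block $S$ of $\pi$ into two connected blocks $A,B$. These are the covering relations of $L_G$. Give such a step the weight
\[
\wt(\pi,\pi')=\frac{E(A,B)}{d(\pi)\,E(S)}.
\]
For a path $p=(\pi_0\to\dots\to\pi_r)$, put $\ell(p)=r$ and let $\wt(p)$ be the product of the weights of its steps.

\begin{theorem}[{\cite[Proposition 1.5 and Theorem 1.6]{VV}}]
For $\pi\in L_G$, the number $m(\pi)$ is the total weight of the paths from $\pi$ to $\hat0$. Moreover,
\[
\chi(G;q)=\sum_{p\text{ ending at }\hat0}(-1)^{\ell(p)}\,\wt(p)\,q^{\,l-\ell(p)}.
\]
\end{theorem}

\begin{proof}
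Sum \eqref{split} over the edges inside $S$. An unordered partition $\{A,B\}$ of $S$ occurs once for each edge between $A$ and $B$, so
\[
E(S)\,m(S)=\sum_{\{A,B\}}E(A,B)\,m(A)\,m(B).
\]
This is the case of Peterson's recurrence that is quoted in \cite{VV}. By \eqref{disc}, only connected $A,B$ contribute. Let $\hat0\ne\pi\in L_G$. Use this identity to expand the factor $m(S)$ of $m(\pi)$ for one non-singleton block $S$, and average over the $d(\pi)$ choices of $S$. We get
\[
m(\pi)=\sum_{\pi\to\pi'}\wt(\pi,\pi')\,m(\pi').
\]
Since $m(\hat0)=1$, iteration proves the first claim. Every path from $\pi$ to $\hat0$ has length $l-|\pi|$, so the second claim follows from Theorem~\ref{main}.
\end{proof}

Two further results of \cite{VV} follow as they do there. For $\Sigma\in L_G$ and $q=1$, the left side of \eqref{formula} is $1$ if $\Sigma=\hat0$ and $0$ otherwise. This is the recursion defining the M\"obius function of $L_G$, so
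\[
\mu(\hat0,\pi)=(-1)^{l-|\pi|}\,m(\pi).
\]
Next, the $q$-Kostant partition function at $\beta(V)$ is by definition the coefficient of $e^{\beta(V)}$ in $\prod_{\alpha>0}(1-qe^\alpha)^{-\mult\alpha}$. That coefficient is $\sum_\pi m(\pi)q^{|\pi|}=(-1)^l\chi(G;-q)$.

\appendix
\section{The definition by the radical}

This appendix is needed only by a reader who uses the definition in \cite{Kac} and does not wish to quote \cite{GK}.

The algebra $\g$ is generated by an abelian Lie algebra $\h$ and elements $e_s,f_s$ $(s\in V)$. There are linearly independent $h_s\in\h$ and linearly independent $\alpha_s\in\h^*$ with $\alpha_t(h_s)=a_{st}$. The relations are
\[
[h,e_s]=\alpha_s(h)e_s,\quad [h,f_s]=-\alpha_s(h)f_s,\quad [e_s,f_s]=h_s,\quad [e_s,f_t]=0\ \ (s\ne t),
\]
together with \eqref{serre} for the $e_s$ and for the $f_s$. The algebra of \cite{Kac} is $\g/\rr$ for an ideal $\rr$ with $\rr\cap\h=0$ \cite[\S\S1.3, 3.3]{Kac}.

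\begin{proposition}
If $\rr$ is an ideal of $\g$ with $\rr\cap\h=0$, then $\rr\cap\n_S=0$ for every $S$. Hence $\beta(S)$ has multiplicity $m(S)$ in $\g/\rr$.
\end{proposition}

\begin{proof}
We use Drinfeld's standard cobracket \cite{Drinfeld}. This is the linear map $\delta:\g\to\Lambda^2\g$ with
\[
\delta\h=0,\qquad \delta e_s=h_s\wedge e_s,\qquad \delta f_s=h_s\wedge f_s,\qquad
\delta[x,y]=x\cdot\delta y-y\cdot\delta x,
\]
where the dot is the adjoint action. Its existence is checked after the proof. Put $h_S=\sum_{s\in S}h_s$ and $b(x\wedge y)=[x,y]$. For $z\in\n_S$,
\begin{equation}\label{delta}
\delta z-h_S\wedge z\in\Lambda^2\n,\qquad b(\delta z)=2|S|\,z.
\end{equation}
The first statement follows by induction on $|S|$ from the rule for $\delta[x,y]$. The second holds because $b\delta$ is a derivation with $e_s\mapsto2e_s$.

Call $z\in\n_S$ \emph{singular} if $z\ne0$ and $[f_s,z]=0$ for all $s\in V$. If $S$ is minimal with $\rr\cap\n_S\neq0$, then every nonzero element of $\rr\cap\n_S$ is singular. So it suffices to show that singular vectors do not exist.

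Suppose that $z\in\n_S$ is singular, with $S$ minimal. Then $|S|\ge2$ because $h_s\neq0$, and $S$ is connected by \eqref{disc}. So $E(S)>0$. Put $\tau=\delta z-h_S\wedge z$. Since $[f_s,z]=0$ and $(a_{st})$ is symmetric,
\[
f_s\cdot\delta z=z\cdot(h_s\wedge f_s)=\Bigl(\sum_{t\in S}a_{st}\Bigr)f_s\wedge z=f_s\cdot(h_S\wedge z).
\]
Thus $f_s\cdot\tau=0$ for all $s$.

View $\tau$ as an antisymmetric tensor. By \eqref{delta}, $\tau=\sum_{\emptyset\ne A\subsetneq S}\tau_A$ with $\tau_A\in\n_A\otimes\n_{S\setminus A}$. If $\tau\ne0$, choose $A$ minimal with $\tau_A\ne0$. Write $\tau_A=\sum_i x_i\otimes y_i$ with the $x_i$ nonzero and the $y_i$ linearly independent. By the minimality of $A$, the component of $f_s\cdot\tau$ in $\g\otimes\n_{S\setminus A}$ is $\sum_i[f_s,x_i]\otimes y_i$. So each $x_i$ is singular, contrary to the minimality of $S$.

Hence $\delta z=h_S\wedge z$. Applying $b$ gives
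\[
2|S|\,z=[h_S,z]=\bigl(2|S|-2E(S)\bigr)z,
\]
which contradicts $E(S)>0$.
\end{proof}

\noindent\emph{Existence of $\delta$.}
We need $x\mapsto(x,\delta x)$, given on generators, to extend to a homomorphism $\g\to\g\ltimes\Lambda^2\g$. So we apply the rule for $\delta[x,y]$ to each defining relation. The relations for $[h,\,\cdot\,]$ are respected because $\delta\h=0$ and $\delta$ preserves the weights of the generators. For all $s,t$,
\[
\delta[e_s,f_t]=(a_{st}-a_{ts})\,e_s\wedge f_t=0.
\]
For $s\ne t$ and $y=[e_s,e_t]$,
\[
\delta y=(h_s+h_t)\wedge y-2a_{st}\,e_s\wedge e_t.
\]
This vanishes if $a_{st}=0$. If $a_{st}=-1$, then $e_s\cdot\delta y=e_s\wedge y=y\cdot\delta e_s$, so $\delta[e_s,y]=0$. The relations among the $f_s$ follow by the symmetry $e_s\leftrightarrow f_s$, $h\mapsto-h$, which changes only the sign of $\delta$.

\end{document}
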